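# Pathwise limits of nonnegative martingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Czichowsky and Schachermayer proved that every sequence of nonnegative martingales starting at one has convex combinations $\widetilde M^n$ converging in probability at all stopping times, and that almost sure convergence is in general impossible. We show that the combinations can be chosen to converge in probability at all *random* times, and such that, outside a single null set, $\min(\widetilde M^n_t,\widetilde M^{n+1}_t)$ converges for *every* $t$. More precisely, at each time the indices at which the sequence deviates from its limit form a set that can be made as sparse as one wishes. A counterexample shows that it cannot be made finite. The results need no martingale property and no filtration. They hold for nonnegative làdlàg processes whose convex hull has suprema and oscillation numbers bounded in probability.

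## 1. Introduction

Komlós's lemma [10, 3] replaces compactness in many optimization problems over convex sets of random variables. It produces convex combinations that converge almost surely. Its known counterparts for nonnegative martingales give weaker modes of convergence. This paper determines how much of the almost sure statement survives for processes.

Let $(M^n)_{n=1}^\infty$ be nonnegative martingales on $[0,1]$ starting at one. Föllmer and Kramkov [6] applied Komlós's lemma at the rational times and regularized from the right. The resulting Fatou limit is a càdlàg supermartingale, but it need not be the limit of the convex combinations at a given time. Czichowsky and Schachermayer [2] constructed convex combinations $\widetilde M^n\in\operatorname{conv}(M^n,M^{n+1},\dots)$ and an optional strong supermartingale $X$ with $\widetilde M^n_\tau\to X_\tau$ in probability for every stopping time $\tau$. They also showed that no choice of combinations need converge almost surely at all stopping times.

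Stronger modes of convergence are available when the maximal functions are under control. Campi and Schachermayer [1] obtain convergence at all times outside one null set for processes of finite variation. Delbaen and Schachermayer [4] treat martingales bounded in $\mathcal H^1$. Melnikov [11] obtains a $\sigma$-localized form of Émery convergence for semimartingales, with an application to a Helly theorem for supermartingales. The hypothesis of his main theorem forces the convex hull of the maximal functions to be bounded in probability. Nonnegative martingales do not have this property in general, and we do not assume it.

Our first main result (Theorem 2.3) strengthens the theorem of [2] in two ways. Convergence in probability holds at every random time, including times that anticipate the whole sequence. Moreover, there is a pathwise statement: with probability one,
$$
\widetilde M^n_t\wedge\widetilde M^{n+1}_t\longrightarrow X_t\qquad\text{for all }t\in[0,1].
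$$
The index $n+1$ may be replaced by any $m$ in an arbitrarily long prescribed window after $n$. Hence, given any $h(N)\to\infty$, one can arrange that at every time only $o(h(N))$ of the first $N$ terms deviate from the limit by more than $\varepsilon$ (Corollary 2.4). This is optimal, since for suitable martingales infinitely many terms deviate at a dense set of times, whatever combinations are chosen (Proposition 4.1).

Our second main result (Theorem 2.6) removes the supermartingale hypothesis. Apart from nonnegativity, we only need the convex hull of the sequence to satisfy the tightness conditions of Stricker [13] and Jakubowski [8]. The theorem also covers left and right limits. It has consequences for $L^1$-bounded martingales and for processes of finite $p$-variation. Finally, we show that for tight optional processes, convergence at all stopping times implies convergence at all random times (Theorem 2.7).

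The main tool is a random measure that records where the oscillations of the sequence accumulate. It is a stochastic version of the control of regulated functions by increasing functions, which Fraňková [7] used in her extension of Helly's theorem. We combine it with a pathwise form of the exhaustion argument of [2].

Section 2 contains the statements, and Section 3 proves the two main theorems. Section 4 gives counterexamples. The remaining proofs are in Sections 5 and 6.

## 2. Formulation of the problem and main results

Let $(\Omega,\mathcal F,P)$ be a complete probability space. Where a filtration $(\mathcal F_t)_{0\le t\le1}$ appears, it is right-continuous and $\mathcal F_0$ contains the null sets of $\mathcal F$. We use [5] for the general theory of processes.

A *random time* is any $\mathcal F$-measurable map $\tau:\Omega\to[0,1]$. Stopping times also take values in $[0,1]$. A *process* is a real-valued $\mathcal F\otimes\mathcal B([0,1])$-measurable map whose paths are làdlàg, that is, have finite left and right limits. Indistinguishable processes are identified. We put $X_{0-}=X_0$, $X_{1+}=X_1$ and $\|X\|=\sup_t|X_t|$.

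For sequences $U=(U^n)$ and $V=(V^n)$ we write $V\prec U$ if
$$
V^n\in\operatorname{conv}(U^n,U^{n+1},\dots)\qquad\text{for all }n.
$$
This relation is transitive, includes passage to a subsequence, and preserves almost sure convergence. We use Komlós's lemma in the following form.

**Lemma 2.1** ([3, Lemma A1.1]). *Let $(f_n)$ be nonnegative random variables whose convex hull is bounded in probability. Then some $(\tilde f_n)\prec(f_n)$ converges almost surely to a finite random variable.*

An *optional strong supermartingale* [12] is an optional $X$ such that $X_\tau$ is integrable and $X_\sigma\ge E[X_\tau|\mathcal F_\sigma]$ for all stopping times $\sigma\le\tau$. Its paths are almost surely làdlàg [5, Appendix I, Theorem 4]. Càdlàg supermartingales are examples. The result that we improve is the following.

**Theorem 2.2** ([2, Theorem 2.7]). *Let $(X^n)$ be nonnegative optional strong supermartingales with $X^n_0=1$. There are $(\widetilde X^n)\prec(X^n)$ and an optional strong supermartingale $X$ such that $\widetilde X^n_\tau\to X_\tau$ in probability for every stopping time $\tau$.*

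By [2, Proposition 4.1], one cannot ask for $\widetilde X^n_t\to X_t$ for all $t$ outside one null set. Three questions remain.

1. Does convergence hold at times that are not stopping times, such as last passage times?
2. Is there a limit theorem valid for almost every path at all times simultaneously?
3. Which properties of supermartingales are needed?

The next theorem answers the first two. Throughout, $g:\mathbb N\to\mathbb N$ is an arbitrary function with $g(n)>n$.

**Theorem 2.3.** *Let $(X^n)$ be nonnegative optional strong supermartingales with $\sup_nE[X^n_0]<\infty$, and fix $g$. There are $(\widetilde X^n)\prec(X^n)$ and a nonnegative optional strong supermartingale $X$ with the following properties.*

*(1) For every random time $\tau$, we have $\widetilde X^n_\tau\to X_\tau$ in probability.*

*(2) Almost surely, for all $t\in[0,1]$,*
$$
\lim_{n\to\infty}\ \max_{n<m\le g(n)}\big|\widetilde X^n_t\wedge\widetilde X^m_t-X_t\big|=0. \tag{2.1}
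$$

*(3) Almost surely, $\widetilde X^n_t\to X_t$ for all $t$ such that $\sup_nX^n_t<\infty$.*

The null sets in (2) and (3) do not depend on $t$. Taking $m=n+1$ in (2.1) identifies the limit pathwise:
$$
X_t=\lim_n\,\widetilde X^n_t\wedge\widetilde X^{n+1}_t=\liminf_n\widetilde X^n_t. \tag{2.2}
$$
Part (3) says that pointwise unboundedness is the only obstruction to convergence of the sequence itself. The freedom in $g$ gives a quantitative statement.

**Corollary 2.4.** *Let $h:\mathbb N\to(0,\infty)$ tend to infinity. For a suitable $g$, property (2) implies that almost surely, for all $t\in[0,1]$ and $\varepsilon>0$,*
$$
\#\{n\le N:|\widetilde X^n_t-X_t|>\varepsilon\}=o(h(N)),\qquad N\to\infty .
$$

We turn to the third question. For a real function $x$ on $T\subseteq[0,1]$, let $N_\varepsilon(x;T)$ be the supremum of all $m$ for which there are points
$$
s_1<t_1\le s_2<t_2\le\dots\le s_m<t_m\quad\text{in }T\quad\text{with }|x_{t_i}-x_{s_i}|>\varepsilon\text{ for all }i.
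$$
We write $N_\varepsilon(x)$ when $T=[0,1]$.

**Definition 2.5.** A set $\mathcal X$ of processes is *tight* if $\{\|X\|:X\in\mathcal X\}$ is bounded in probability and, for each $\varepsilon>0$, so is $\{N_\varepsilon(X):X\in\mathcal X\}$.

For càdlàg processes this is uniform tightness in Jakubowski's $S$-topology [8]. The definition involves no filtration. Theorem 2.3 will be deduced from the following result.

**Theorem 2.6.** *Let $(X^n)$ be nonnegative processes whose convex hull is tight, and fix $g$. There are $(\widetilde X^n)\prec(X^n)$ and nonnegative processes $X$, $X^\ell$, $X^r$ such that (1)–(3) of Theorem 2.3 hold. They also hold with $(X^n,\widetilde X^n,X)$ replaced by $(X^n_-,\widetilde X^n_-,X^\ell)$ or by $(X^n_+,\widetilde X^n_+,X^r)$. Moreover:*

*(4) All three versions of (1) hold, with the same limits, for every $(W^n)\prec(\widetilde X^n)$.*

*(5) Almost surely, the set*
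$$
J=\{t:X^\ell_t\ne X_{t-}\ \text{ or }\ X^r_t\ne X_{t+}\} \tag{2.3}
$$
*is countable, and the convergence (2.1) is uniform on every compact set disjoint from $J$.*

By (2.2), $X$ is optional or predictable whenever all $X^n$ are. If all $X^n$ and $X$ are continuous, then $J$ is empty and (2.1) holds uniformly on $[0,1]$.

The next result shows that part (1) of Theorem 2.3 holds for *every* sequence of combinations as in Theorem 2.2.

**Theorem 2.7.** *Let $(X^n)$ be a tight sequence of optional processes, and let $X$ be an optional process. If $X^n_\tau\to X_\tau$ in probability for all stopping times $\tau$, then the same holds for all random times.*

We end with two consequences for processes of arbitrary sign.

**Corollary 2.8.** *Let $X^n=U^n-V^n$, where both $(U^n)$ and $(V^n)$ satisfy the hypotheses of Theorem 2.6, and fix $g$. There are $(\widetilde X^n)\prec(X^n)$ and a process $X$ such that (1) holds and, almost surely, for all $t$,*
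$$
\lim_n\ \max_{n<m\le g(n)}|\widetilde X^n_t-X_t|\wedge|\widetilde X^m_t-X_t|=0 .
$$
*This applies to all càdlàg martingales with $\sup_nE|X^n_1|<\infty$.*

With $g(n)=n+2$, the median of three consecutive terms thus converges at all times outside one null set.

**Corollary 2.9.** *Suppose that $\operatorname{conv}(X^1,X^2,\dots)$ is tight and that $\operatorname{conv}(\|X^1\|,\|X^2\|,\dots)$ is bounded in probability. Then there are $(\widetilde X^n)\prec(X^n)$ and a process $X$ such that, almost surely, $\widetilde X^n_t\to X_t$ for all $t$. This applies if, for some $p\in[1,\infty)$,*
$$
\sup_nE\big[|X^n_0|+\|X^n\|_{p\text{-var}}\big]<\infty .
$$

For $p=1$ the last statement is the known result for processes of finite variation [1, Proposition 3.4].

## 3. Proof of Theorems 2.3 and 2.6

The proof has two parts. We first construct combinations that converge in probability at all random times, in a way that is stable under further combinations. We then extract a subsequence with the pathwise property. Both parts rest on Lemma 3.1.

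We begin with some elementary facts. Let $\mathbb D_l=\{i2^{-l}:0\le i\le2^l\}$ and $\mathbb D=\bigcup_l\mathbb D_l$. A function $x$ on $[0,1]$ is làdlàg if and only if $N_\varepsilon(x)<\infty$ for all $\varepsilon$. Similarly, by the Cauchy criterion, a function $z$ on $\mathbb D$ with $N_\varepsilon(z;\mathbb D)<\infty$ for all $\varepsilon$ has finite one-sided limits along $\mathbb D$. We have
$$
N_\varepsilon(x+y)\le N_{\varepsilon/2}(x)+N_{\varepsilon/2}(y),\qquad N_\varepsilon(x_\pm)\le N_\varepsilon(x).
$$
So tightness is preserved under sums, differences and passage to one-sided limits. For a tight sequence $(Y^n)$, Fatou's lemma gives
$$
\liminf_nN_\varepsilon(Y^n)<\infty\quad\text{almost surely.} \tag{3.1}
$$

Since $\mathcal F$ is complete, projections onto $\Omega$ of measurable sets are measurable. This gives the measurability of the suprema and oscillation numbers below. We say that random times $(\sigma_j)_{j\ge1}$ *cover* a random set if, almost surely, the set is contained in $\{\sigma_1,\sigma_2,\dots\}$. A measurable set with finite sections is covered by its successive débuts. In particular, the discontinuities of a process and the atoms of a finite random measure can be covered.

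If $V_{(k+1)}\prec V_{(k)}$ for all $k\geq 1$, the diagonal sequence $V^n=V^n_{(n)}$ satisfies
$$
V^n\in\operatorname{conv}(V^n_{(k)},V^{n+1}_{(k)},\dots)\qquad\text{for }n\ge k.
$$
Lemma 2.1 can therefore be applied at countably many random times with common weights.

For a process $Y$, put
$$
\widehat Y_t=|Y_{t-}|\vee|Y_t|\vee|Y_{t+}|.
$$
The paths of $\widehat Y$ are upper semicontinuous. A *random compact set* is a measurable subset of $\Omega\times[0,1]$ with compact, possibly empty, sections. A supremum over the empty set is zero.

**Lemma 3.1.** *Let $(Y^n)$ be tight, with $Y^n_q\to0$ in probability for all $q\in\mathbb D$. After passing to a subsequence, there is a random measure $\mu$ on $[0,1]$, of total mass at most one, with the following properties.*

*(a) For all $\varepsilon,\delta>0$ there is a constant $K$ such that, for every random compact set $C$,*
$$
\limsup_nP\Big(\sup_{t\in C}\widehat Y^n_t>\varepsilon\Big)\le\delta+K\,E[\mu(C)]. \tag{3.2}
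$$

*(b) For every random time $\tau$, we have $Y^n_\tau\to0$ in probability on $\{\mu(\{\tau\})=0\}$.*

*(c) If all $Y^n$ are optional, then $t\mapsto\mu([0,t])$ is adapted.*

*Proof.* Define
$$
A^n_t=\sum_{k,j\ge1}2^{-k-j}\,\mathbf 1\{N_{1/k}(Y^n;[0,t])\ge j\}.
$$
This is nondecreasing in $t$ and takes values in $[0,1]$. Pass to a subsequence along which $A^n_q$ converges weakly in $L^2(P)$ to some $a_q$, for each $q\in\mathbb D$. Almost surely, $q\mapsto a_q$ is nondecreasing with values in $[0,1]$. Define $\mu$ by $\mu([0,t])=\inf_{q>t}a_q$ for $t<1$ and $\mu([0,1])=a_1$. Then
$$
a_q-a_p\le\mu([p,q])\qquad\text{for }p<q\text{ in }\mathbb D. \tag{3.3}
$$

(a) Choose $k$ with $1/k\le\varepsilon/2$. Then choose $c\in\mathbb N$ with $P(N_{1/k}(Y^n)>c)\le\delta$ for all $n$. Fix $l$. For each interval $I=[p,q]$ between consecutive points of $\mathbb D_l$, let $H_I$ be the event that $C$ meets $I$.

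Suppose that
$$
\sup_{t\in C}\widehat Y^n_t>\varepsilon,\qquad\max_{p\in\mathbb D_l}|Y^n_p|\le\varepsilon/2,\qquad N_{1/k}(Y^n)\le c.
$$
The intervals $I$ containing a given point together form a neighbourhood of that point in $[0,1]$. Hence some $I=[p,q]$ meets $C$ and contains a point $s$ with $|Y^n_s|>\varepsilon$. Then $|Y^n_s-Y^n_p|>1/k$, so
$$
N_{1/k}(Y^n;[0,p])+1\le N_{1/k}(Y^n;[0,q])\le c.
$$
This gives $A^n_q-A^n_p\ge2^{-k-c}$. Consequently
$$
P\Big(\sup_{t\in C}\widehat Y^n_t>\varepsilon\Big)\le\delta+P\Big(\max_{p\in\mathbb D_l}|Y^n_p|>\frac\varepsilon2\Big)+2^{k+c}\sum_{I=[p,q]}E\big[\mathbf 1_{H_I}(A^n_q-A^n_p)\big].
$$
Let $n\to\infty$ and use weak convergence and (3.3). Each point lies in at most two intervals, so the upper limit is at most $\delta+2^{k+c+1}E[\mu(C^l)]$, where $C^l$ is the closed $2^{-l}$-neighbourhood of $C$. Since $C^l\downarrow C$, we obtain (3.2) with $K=2^{k+c+1}$.

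(b) Apply (a) to the set $C$ that equals $\{\tau\}$ if $\mu(\{\tau\})=0$ and is empty otherwise. Then let $\delta\to0$.

(c) By the projection theorem, $A^n_q$ is $\mathcal F_q$-measurable. Hence so is $a_q$, and the claim follows from the right-continuity of the filtration. ∎

The next lemma is a variant of a result of Kardaras and Žitković [9, Theorem 1.3]. We include its short proof.

**Lemma 3.2.** *Let $(f_n)$ be as in Lemma 2.1, and suppose that $f_n\to f$ in probability. Assume that every almost surely convergent $(h_n)\prec(f_n)$ has a limit that is at most $f$. Then every $(u_n)\prec(f_n)$ converges to $f$ in probability.*

*Proof.* Put $w=1/(1+f)$. Bounded convergence gives $E[w(f-f_n)^+]\to0$, and convexity then gives $E[w(f-u_n)^+]\to0$. If $u_n$ does not converge to $f$, there are therefore $\alpha>0$ and a subsequence along which
$$
E\big[w\,((u_n-f)\wedge1)\big]\ge\alpha .
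$$
By Lemma 2.1, some convex combinations $h_n$ of the tails of this subsequence converge almost surely to a limit $h$. By concavity they satisfy the same inequality. The integrands lie in $[-1,1]$, so $E[w((h-f)\wedge1)]\ge\alpha$. This contradicts $h\le f$. ∎

We can now carry out the first part of the proof.

**Proposition 3.3.** *Let $(X^n)$ be nonnegative processes with tight convex hull. There are $\widetilde V\prec(X^n)$ and a nonnegative process $X$ such that, for every $W\prec\widetilde V$ and every random time $\tau$, we have $W^n_\tau\to X_\tau$ in probability.*

*Proof.* *Step 1: a preliminary limit.* Choose $U\prec(X^n)$ such that $U^n_q\to Z_q$ almost surely for all $q\in\mathbb D$. By (3.1), almost surely, for every $\varepsilon$,
$$
N_\varepsilon(Z;\mathbb D)\le\liminf_nN_\varepsilon(U^n)<\infty.
$$
Hence
$$
\overline X_t=\lim_{l\to\infty}Z_{2^{-l}\lceil2^lt\rceil}
$$
exists for all $t$, and $N_\varepsilon(\overline X)\le N_\varepsilon(Z;\mathbb D)$. Thus $\overline X$ is a nonnegative process with $\overline X_q=Z_q$ on $\mathbb D$.

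We claim that for each $V\prec U$, almost surely,
$$
\big\{t:\liminf_n|V^n_t-\overline X_t|>r\big\}\quad\text{is finite for every }r>0. \tag{3.4}
$$
Put $Y^n=V^n-\overline X$. This sequence is tight and tends to zero on $\mathbb D$ almost surely. Let $t_1<\dots<t_m$ belong to the set in (3.4). These points are not in $\mathbb D$, so there are $q_i\in\mathbb D$ with
$$
t_1<q_1<t_2<\dots<t_m<q_m.
$$
For all large $n$ we have $|Y^n_{t_i}-Y^n_{q_i}|>r$ for every $i$. Thus $m\le\liminf_nN_r(Y^n)$, and (3.1) proves the claim.

*Step 2: exhaustion.* For $V\prec U$, put
$$
R(V)=\big(\liminf_nV^n-\overline X\big)^+,\qquad\nu_r(V)=\#\{t:R(V)_t>r\}.
$$
By (3.4), $\nu_r(V)$ is almost surely finite. Enumerate the positive rationals as $(r_i)$ and set
$$
\Phi(V)=\sum_{i\ge1}2^{-i}E\big[1-2^{-\nu_{r_i}(V)}\big]\in[0,1].
$$
If $W\prec V$, then $R(W)\ge R(V)$ pointwise, and so $\Phi(W)\ge\Phi(V)$. If equality holds, the nested finite sets $\{R(V)>r_i\}\subseteq\{R(W)>r_i\}$ almost surely have the same cardinality for every $i$. In that case $R(W)$ and $R(V)$ are indistinguishable.

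Let $V_{(1)}=U$. Choose $V_{(k+1)}\prec V_{(k)}$ with
$$
\Phi(V_{(k+1)})\ge\sup\{\Phi(W):W\prec V_{(k)}\}-1/k,
$$
and let $V$ be the diagonal sequence. Deleting finitely many terms does not change $\Phi$. Therefore every $W\prec V$ satisfies
$$
\Phi(W)\le\Phi(V_{(k+1)})+1/k\le\Phi(V)+1/k\qquad\text{for all }k.
$$
We conclude that
$$
R(W)\text{ and }R(V)\text{ are indistinguishable for every }W\prec V. \tag{3.5}
$$
This property is inherited by subsequences of $V$.

*Step 3: the limit process.* Apply Lemma 3.1 to $V^n-\overline X$, and denote the subsequence again by $V$. Let $(\sigma_j)$ cover the atoms of $\mu$. Choose $\widetilde V\prec V$ converging almost surely at every $\sigma_j$, and define
$$
X_t=\begin{cases}\lim_n\widetilde V^n_t,&t\in\{\sigma_1,\sigma_2,\dots\},\\ \overline X_t,&\text{otherwise.}\end{cases}
$$
By (3.4) for $\widetilde V$, the set $\{t:|X_t-\overline X_t|>r\}$ is almost surely finite for every $r>0$. So $X$ is làdlàg.

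*Step 4: convergence.* Let $W\prec\widetilde V$, and let $\tau$ be a random time. Put $G=\{\tau\ne\sigma_j\text{ for all }j\}$. On $G^c$ we have $W^n_\tau\to X_\tau$ almost surely.

By Lemma 3.1(b), $f_n=V^n_\tau\mathbf 1_G$ converges in probability to $f=\overline X_\tau\mathbf 1_G=X_\tau\mathbf 1_G$. In particular $\liminf_nf_n\le f$, so $R(V)_\tau=0$ almost surely on $G$. By (3.5), $R(V')_\tau=0$ almost surely on $G$ for every $V'\prec V$. This implies the hypothesis of Lemma 3.2. Since $W\prec V$, that lemma gives $W^n_\tau\to X_\tau$ in probability on $G$. ∎

The second part is an analogue, for all times at once, of the passage from convergence in probability to an almost surely convergent subsequence. It requires neither positivity nor convexity.

**Proposition 3.4.** *Let $(X^n)$ be tight, let $X,X^\ell,X^r$ be processes, and put*
$$
d^n_t=|X^n_{t-}-X^\ell_t|\vee|X^n_t-X_t|\vee|X^n_{t+}-X^r_t|.
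$$
*Suppose that $d^n_\tau\to0$ in probability for every random time $\tau$. Then the set $J$ in (2.3) is almost surely countable. For every $g$ there is a subsequence $(n_i)$ such that, almost surely,*
$$
\lim_{i\to\infty}\ \sup_{t\in T}\ \max_{i<j\le g(i)}d^{n_i}_t\wedge d^{n_j}_t=0 \tag{3.6}
$$
*for every set $T$ that is either a singleton or a compact subset of $[0,1]\setminus J$.*

*Proof.* *Step 1: the set $J$.* Put
$$
e_t=|X^\ell_t-X_{t-}|\vee|X^r_t-X_{t+}|,\qquad F_k=\{t:e_t>1/k\}.
$$
The discontinuities of $X$ and of all $X^n$ are covered by countably many random times. The law of each of these has at most countably many atoms. So for all but countably many deterministic $t$, all these processes are almost surely continuous at $t$. At such a $t$ the hypothesis gives $X^\ell_t=X_t=X^r_t$, and hence $e_t=0$, almost surely.

Thus the làdlàg process $e$ almost surely vanishes on a dense set. It follows that $F_k$ has no accumulation point and is finite. Hence $J=\bigcup_kF_k$ is countable, and it is covered by some random times $(\sigma_l)$.

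*Step 2: two distant terms rarely deviate at the same time.* Apply Lemma 3.1 to $Y^n=X^n-X$, and relabel the subsequence. Note that
$$
|\widehat Y^n_t-d^n_t|\le e_t. \tag{3.7}
$$
With $\operatorname{dist}(t,\varnothing)=\infty$, define the random compact sets
$$
C^n_{k,i}=\{t:\widehat Y^n_t\ge2/k,\ \operatorname{dist}(t,F_k)\ge1/i\}.
$$
By (3.7), $d^n\ge1/k$ on $C^n_{k,i}$.

For $u\in(0,1]$ consider the random time $\tau_u=\inf\{t:\mu([0,t])\ge u\}\wedge1$. The measure $\mu$ is the image under $u\mapsto\tau_u$ of Lebesgue measure on $(0,\mu([0,1])]$. Fubini's theorem and bounded convergence therefore give
$$
E[\mu(C^n_{k,i})]\le\int_0^1P(d^n_{\tau_u}\ge1/k)\,du\longrightarrow0,\qquad n\to\infty. \tag{3.8}
$$
Now define the events
$$
G_i(n,m)=\bigcup_{k\le i}\Big\{\sup_{t\in C^n_{k,i}}\widehat Y^m_t>2/k\Big\}.
$$
Apply (3.2) with the fixed set $C=C^n_{k,i}$ and with $m\to\infty$. The constant $K$ does not depend on $C$. So we may next let $n\to\infty$, using (3.8), and finally $\delta\to0$. This yields
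$$
\lim_{n\to\infty}\limsup_{m\to\infty}P(G_i(n,m))=0\qquad\text{for every }i. \tag{3.9}
$$

*Step 3: selection.* Choose $n_1<n_2<\cdots$ inductively such that
$$
\begin{aligned}
\limsup_mP(G_i(n_i,m))&<2^{-i}/g(i),\\
P(G_h(n_h,n_i))&<2^{-h}/g(h)\qquad\text{for all }h<i,\\
P\Big(\max_{l\le i}d^{n_i}_{\sigma_l}>1/i\Big)&<2^{-i}.
\end{aligned}
$$
Each condition holds for all sufficiently large $n_i$. The first does so by (3.9), the second by the first condition at the earlier stages, and the third by hypothesis.

By the Borel–Cantelli lemma, the following two statements hold almost surely:

- For all large $i$, none of the events $G_i(n_i,n_j)$ with $i<j\le g(i)$ occurs.
- For all $t\in J$, we have $d^{n_i}_t\to0$.

Fix such an $\omega$. The second statement gives (3.6) for singletons in $J$. Let $T$ be compact and disjoint from $J$, and fix $k$. On $T$ we have $d^n=\widehat Y^n$ by (3.7). For large $i$ we also have $i\ge k$ and $\operatorname{dist}(T,F_k)\ge1/i$. If $i$ is large, $t\in T$ and $d^{n_i}_t\ge2/k$, then $t\in C^{n_i}_{k,i}$. The first statement then gives $d^{n_j}_t\le2/k$ for $i<j\le g(i)$. So the expression in (3.6) is eventually at most $2/k$. ∎

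*Proof of Theorem 2.6.* Apply Proposition 3.3 three times in succession: to the processes, to the left limits of the resulting combinations, and to the right limits of the combinations obtained from that. We get $V\prec(X^n)$ and nonnegative processes $X,X^\ell,X^r$ such that
$$
W^n_{\tau-}\to X^\ell_\tau,\qquad W^n_\tau\to X_\tau,\qquad W^n_{\tau+}\to X^r_\tau
$$
in probability, for every $W\prec V$ and every random time $\tau$. Thus (1) and (4) hold for every $W\prec V$, and Proposition 3.4 applies to every such $W$.

First apply Proposition 3.4 to $V$ with the function $i\mapsto2i$. Denote the subsequence again by $V$, and put
$$
W^n=\frac1n\sum_{i=n+1}^{2n}V^i .
$$
Fix $\omega$ outside the exceptional null set, a set $T$ as in (3.6), and $\varepsilon>0$. Any two indices $i<j$ in $(n,2n]$ satisfy $j\le2i$. So for all large $n$ and every $t\in T$, at most one index $i\in(n,2n]$ has $|V^i_t-X_t|>\varepsilon$. Since $0\le V^i_t\le\sup_kX^k_t$, we get
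$$
-\varepsilon-\frac{\|X\|}n\ \le\ W^n_t-X_t\ \le\ \varepsilon+\frac1n\sup_kX^k_t,\qquad t\in T.
$$
This proves (3) for $W$, and also
$$
\sup_{t\in T}(X_t-W^n_t)^+\longrightarrow0. \tag{3.10}
$$
Both properties pass to subsequences.

Now apply Proposition 3.4 to $W$ with the given $g$, and call the subsequence $(\widetilde X^n)$. For $m>n$,
$$
-\sup_{k\ge n}(X_t-\widetilde X^k_t)^+\ \le\ \widetilde X^n_t\wedge\widetilde X^m_t-X_t\ \le\ |\widetilde X^n_t-X_t|\wedge|\widetilde X^m_t-X_t| .
$$
So (3.6) and (3.10) give (2) and (5). Since $d^n$ also controls the one-sided limits, the same estimates hold for them, with $X^\ell$ or $X^r$ in place of $X$. ∎

*Proof of Theorem 2.3.* Let $a=\sup_nE[X^n_0]$. We first check, along the lines of [2, Lemma 6.1], that the nonnegative optional strong supermartingales $Y$ with $E[Y_0]\le a$ form a tight set. This set is convex.

Write the Mertens decomposition as $Y=M-A$, with $M$ a càdlàg local martingale and $A$ nondecreasing, $A_0=0$ [5, Appendix I, Theorem 20]. Then $0\le Y\le M$ and $0\le A\le M$. In particular $M$ is a nonnegative supermartingale, and
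$$
P(\|M\|>c)\le a/c,\qquad N_\varepsilon(Y)\le N_{\varepsilon/2}(M)+2\|M\|/\varepsilon .
$$
On $\{\|M\|\le c\}$, every move of $M$ of size greater than $\varepsilon/2$ crosses one of the finitely many intervals $[i\varepsilon/4,(i+1)\varepsilon/4]\subseteq[0,c]$. By Doob's inequality, the expected number of upcrossings of the $i$th interval is at most $i$. The number of downcrossings exceeds the number of upcrossings by at most one. Tightness follows.

Theorem 2.6 now gives (1)–(3). By (2.2), $X$ is optional. For stopping times $\sigma\le\tau$, Fatou's lemma and (2.2) give $E[X_\tau]\le a$ and
$$
E[X_\tau|\mathcal F_\sigma]\le\liminf_nE[\widetilde X^n_\tau|\mathcal F_\sigma]\le\liminf_n\widetilde X^n_\sigma=X_\sigma .
$$
So $X$ is an optional strong supermartingale. ∎

## 4. Counterexamples

The minimum in (2.1) cannot be omitted, and the count in Corollary 2.4 cannot be made bounded in $N$. This already follows from [2, Proposition 4.1]. The following variant uses the building block of [2, Lemma 5.1] and shows that divergence can occur at a generic time.

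**Proposition 4.1.** *Suppose that the filtration carries a sequence of independent Brownian motions. There are bounded nonnegative continuous martingales $M^n$ with $M^n_0=1$ such that, for every $(\widetilde M^n)\prec(M^n)$, the set*
$$
\{t:\limsup_n\widetilde M^n_t=\infty\}
$$
*is almost surely a dense $G_\delta$ in $[0,1]$.*

*Proof.* Let $(B^n)$ be the Brownian motions. For consecutive points $p<q$ of $\mathbb D_n$, put
$$
L^n_t=1-p+\int_p^{t\wedge\rho}\frac{dB^n_s}{q-s},\qquad p\le t\le q,
$$
where $\rho$ is the first time at which the integral equals $-2^{-n}$. The quadratic variation of the unstopped integral diverges as $t\uparrow q$, so $\rho<q$ almost surely. The $L^n$ are therefore independent nonnegative continuous local martingales, with
$$
L^n_q=1-q\quad\text{for }q\in\mathbb D_n,\qquad L^n_t\ge1-t-2^{-n}\quad\text{for all }t.
$$
Let $M^n$ be $L^n$ stopped on reaching $2^n$. Then $P(M^n\ne L^n)\le2^{-n}$. Given $(\widetilde M^n)\prec(M^n)$, form $\widetilde L^n$ with the same weights. Almost surely, $\widetilde M^n=\widetilde L^n$ for all large $n$.

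Fix $a<b$ in $\mathbb D$ and an integer $c\ge2$. For large $n$ we have $\widetilde L^n_a=1-a$ and $\widetilde L^n_b=1-b$. Stopping $\widetilde L^n$ when it first reaches $c$ after time $a$ gives a bounded martingale on $[a,b]$. Hence
$$
1-a\le c\,P\Big(\max_{[a,b]}\widetilde L^n\ge c\Big)+1-b ,
$$
and the probability on the right is at least $(b-a)/c$.

Along a subsequence, the combinations $\widetilde L^n$ use disjoint sets of indices and are thus independent. By the second Borel–Cantelli lemma, almost surely, for all such $a,b,c$, we have $\max_{[a,b]}\widetilde M^n\ge c$ for infinitely many $n$. The open sets $\bigcup_{n\ge c}\{t:\widetilde M^n_t>c\}$ are therefore dense. Their intersection over $c$ is the set in the statement, and Baire's theorem finishes the proof. ∎

**Remark 4.2.** For these martingales, the limit in Theorem 2.6 is $X_t=1-t$. Indeed, (2.2) shows that $X$ is a predictable process with $X_t\ge1-t$ and with equality on $\mathbb D$. It is also an optional strong supermartingale. If $\rho_k$ announces a predictable time $\rho>0$, then
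$$
1-\rho=\lim_kX_{\rho_k}\ge\lim_kE[X_\rho|\mathcal F_{\rho_k}]=X_\rho,
$$
and the predictable section theorem gives the claim. By part (5), $\widetilde M^n\wedge\widetilde M^{n+1}$ converges almost surely *uniformly* to $1-t$, although $(\widetilde M^n_t)$ is unbounded for a generic $t$.

**Example 4.3.** If any of the following hypotheses of Theorem 2.6 is dropped, convergence in probability can fail even at a deterministic time.

(a) *Nonnegativity.* Let $X^n_t=\xi_n$ for all $t$, with independent standard Cauchy variables $\xi_n$. Every convex combination is standard Cauchy, so the convex hull is tight. A limit in probability of any $(\widetilde X^n)\prec(X^n)$ would be both Cauchy distributed and, by Kolmogorov's zero–one law, constant.

(b) *Tightness of the convex hull, rather than of the sequence.* Take instead independent copies $\xi_n$ of a positive $1/2$-stable variable. Then $\sum_i\lambda_i\xi_i$ has the law of $(\sum_i\sqrt{\lambda_i})^2\xi_1$, which stochastically dominates $\xi_1$. Convergence to a finite constant is again impossible.

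(c) *The bound on oscillations.* Let $X^n_t$ be the $n$th binary digit of $t$, with $X^n_1=0$. Any $(\widetilde X^n)\prec(X^n)$ has a subsequence that uses disjoint sets of indices. We can choose $t$ whose digits are alternately all zero and all one on these sets. Then $\widetilde X^n_t$ diverges.

## 5. Proof of Theorem 2.7

Fix a random time $\tau$. It suffices to show that every subsequence of $Y^n=X^n-X$ has a further subsequence along which $Y^n_\tau\to0$ in probability.

The processes $Y^n$ are optional, form a tight sequence, and tend to zero in probability at deterministic times. So Lemma 3.1 applies to any subsequence and yields a further subsequence and a random measure $\mu$. By part (c) of the lemma, $t\mapsto\mu([0,t])$ is adapted and càdlàg. The atoms of $\mu$ are therefore covered by a sequence of *stopping* times $(\sigma_j)$.

On each event $\{\tau=\sigma_j\}$ we have $Y^n_\tau\to0$ in probability by hypothesis. On $\{\mu(\{\tau\})=0\}$ the same holds by part (b) of the lemma. These countably many events cover $\Omega$ up to a null set, and so $Y^n_\tau\to0$ in probability. ∎

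## 6. Proof of Corollaries 2.4, 2.8 and 2.9

*Proof of Corollary 2.4.* Choose a nondecreasing $g$ with $g(n)>n$ such that $h(N)\ge(n+1)^2$ whenever $N\ge g(n)$. Fix $\omega$ for which (2.1) holds for all $t$, and fix $t$ and $\varepsilon$. Let $m_1<m_2<\cdots$ be the indices with $|\widetilde X^n_t-X_t|>\varepsilon$. We may assume that there are infinitely many.

By (2.2), $\widetilde X^{m_i}_t>X_t+\varepsilon$ for large $i$. Then (2.1) forces $m_{i+1}>g(m_i)\ge g(i)$ for large $i$. If exactly $i+1$ of these indices are at most $N$, and $i$ is large, it follows that $N\ge g(i)$. Hence $i+1\le\sqrt{h(N)}$. ∎

*Proof of Corollary 2.8.* Apply Theorem 2.6 to $(U^n)$. Form the combinations of $(V^n)$ with the same weights, and apply Theorem 2.6 to them. By part (4), we obtain common weights for which both sequences, and their one-sided limits, converge in probability at all random times. Their differences form a tight sequence satisfying the hypothesis of Proposition 3.4, and that proposition provides the required subsequence.

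For martingales, take càdlàg versions of $U^n_t=E[(X^n_1)^+|\mathcal F_t]$ and $V^n_t=E[(X^n_1)^-|\mathcal F_t]$. Their convex hulls are tight by the proof of Theorem 2.3. ∎

*Proof of Corollary 2.9.* Apply Lemma 2.1 to $(\|X^n\|)$, and use the same weights to form $(U^n)\prec(X^n)$. By the triangle inequality, $\zeta=\sup_n\|U^n\|$ is almost surely finite. The processes $U^n+\zeta$ are nonnegative, have a tight convex hull, and are bounded by $2\zeta$. Part (3) of Theorem 2.6 gives the first assertion.

For the second, let
$$
|||x|||=|x_0|+\sup_{t_0<\dots<t_m}\Big(\sum_i|x_{t_i}-x_{t_{i-1}}|^p\Big)^{1/p}=|x_0|+\|x\|_{p\text{-var}}.
$$
This is a norm, and it satisfies $\|x\|\le|||x|||$ and $N_\varepsilon(x)\le(|||x|||/\varepsilon)^p$. Both hypotheses of the corollary now follow from the triangle inequality and Markov's inequality. ∎
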